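\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pair}{pair}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Gauge-invariant ideals via a one-step decomposition]{Gauge-invariant ideals in crossed products by endomorphisms via a one-step decomposition of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$C^*$-algebra, endomorphism, crossed product, gauge-invariant ideal, universal representation}
\subjclass[2020]{46L05, 46L55}

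\begin{abstract}
Let $\alpha$ be an extendible endomorphism of a $C^*$-algebra $A$ and let $J$ be an ideal in $(\ker\alpha)^\bot$. We give a short, self-contained proof of Kwa\'sniewski's theorem that the gauge-invariant ideals of $C^*(A,\alpha,J)$ correspond to $J$-pairs of ideals in $A$. The quotients, and the ideals generated by their intersection with $A$, are described as well.

We read a representation of $(A,\alpha)$ as a unitary equivalence $\pi\cong\rho\oplus(\pi\circ\alpha)$. By the Hahn--Banach theorem, large multiples of two universal representations solve this equation for any given $J$-pair. Iterating the same decomposition gives one estimate, which shows that a gauge-invariant ideal is generated by its pair. No reversible extension, Fock representation, analysis of cores or gauge-invariant uniqueness theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

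Crossed products by endomorphisms go back to Cuntz's work on the algebras $\OO_n$ \cite{cuntz}. Stacey \cite{stacey} put them in a universal form, with the dynamics implemented by an isometry. An isometry cannot implement a non-injective endomorphism on a faithful copy of the algebra, and partial isometries were used instead by Lindiarni and Raeburn \cite{lr} and by Kwa\'sniewski and Lebedev \cite{kl}. In the form given by Kwa\'sniewski \cite{kwa}, the construction starts from an extendible endomorphism $\alpha$ of a $C^*$-algebra $A$ and an ideal $J\subseteq(\ker\alpha)^\bot$. It produces the algebra $C^*(A,\alpha,J)$, universal for the relations
$$
u\iota(a)u^*=\iota(\alpha(a)),\quad a\in A,\qquad\qquad (1-u^*u)\iota(J)=\{0\}.
$$

The main theorem of \cite{kwa}, Theorem 4.15 there, identifies the gauge-invariant ideals of this algebra with the pairs $(I,I')$ of ideals in $A$ such that
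\begin{equation}\label{pair equation}
J\subseteq I'\qquad\text{and}\qquad I=I'\cap\alpha^{-1}(I).
\end{equation}
It also computes the quotients and singles out the ideals generated by their intersection with $A$. The purpose of this paper is to prove all of this by a shorter route, see Theorem \ref{main theorem}.

The proof in \cite{kwa} builds a reversible extension of $(A,\alpha)$ as a direct limit, classifies its invariant ideals, and then passes to its crossed product. The theorem also follows from Katsura's results on relative Cuntz--Pimsner algebras \cite[Proposition 11.9]{ka2}, and in that way it was extended to non-extendible endomorphisms in \cite[Theorem 2.19]{kwa2}. The shortest earlier proof we know combines Frei's reduction \cite{frei} with Kakariadis' proof of the gauge-invariant uniqueness theorem \cite{kak}. It realizes a pair in a quotient of the Fock representation, and obtains uniqueness by induction over a chain of subalgebras called cores. Mukohara and Suzuki \cite[Lemma 3.1]{ms} recently gave another inductive argument, for a class of faithful correspondences.

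\medskip

Our starting point is that a representation $(\pi,U)$ of $(A,\alpha)$ amounts to a unitary equivalence
\begin{equation}\label{fixed point equation}
\pi\cong\rho\oplus\pi_\alpha,
\end{equation}
where $\pi_\alpha$ is the non-degenerate part of $\pi\circ\alpha$ and $\rho$ is the part of $\pi$ acting on $\ker U$. The equality in \eqref{pair equation} is what one gets from \eqref{fixed point equation} by taking kernels. Each half of the theorem now takes one step.
\begin{itemize}
\item[1)] \emph{Every pair occurs.} By \eqref{pair equation}, the map $a\mapsto(a,\alpha(a))$ embeds $A/I$ into $A/I'\oplus A/I$. Positive functionals extend along this embedding. As a result, large multiples of the universal representations of $A/I$ and $A/I'$ satisfy \eqref{fixed point equation} (Proposition \ref{realization}).
\item[2)] \emph{The pair generates the ideal.} Let $b$ be a gauge-fixed element of an ideal. Its distance to the ideal generated by the pair is at most $2\dist(u^nbu^{*n},\iota(A))$, and this tends to zero (Proposition \ref{generation}).
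\end{itemize}

We have not seen the theorem proved in this way, but the ingredients have precedents. The relations in Lemma \ref{relations} come from \cite[Lemma 1.2]{kl}. Lemma \ref{absorption} is a case of the classical fact that quasi-equivalent representations have equivalent multiples \cite[Section 5.3]{dix}. Related problems on essential representations of correspondences were solved by Hirshberg \cite{hir} and, using infinite multiples, by Skeide \cite{ske}. Compressing a fixed element towards $A$ is the inductive step in \cite{kak}, and an explicit norm formula for unital $A$ is given in \cite[Section 2]{kl}. The approximation behind the factor $2$ is standard and also appears in \cite[Lemma 3.1]{ms}.

Section \ref{representations section} deals with representations and contains step 1). Section \ref{ideals section} contains step 2) and the theorem. Its last subsection, which the theorem does not depend on, shortens the arguments on simplicity given in \cite{kwa}. The appendix compares our proof with the one through Cuntz--Pimsner algebras.

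\subsection{Preliminaries and notation}
Ideals are closed and two-sided, homomorphisms preserve adjoints, and $0\in\N$. Zero algebras and zero Hilbert spaces are allowed. We write $q_I$ for the quotient map by an ideal $I$, and $I^\bot$ for the annihilator of $I$.

Throughout, $\{\mu_\lambda\}$ is an approximate unit in $A$, and $\alpha:A\to A$ is an \emph{extendible} endomorphism. This means that $\alpha$ has a strictly continuous extension to the multiplier algebra $M(A)$, or equivalently that $\alpha(\mu_\lambda)$ converges strictly. Extensions to multiplier algebras are denoted by the same symbol as the original map, but kernels and preimages are always taken in $A$. We put $e_n:=\alpha^n(1)\in M(A)$ and fix an ideal $J\subseteq(\ker\alpha)^\bot$.

We use only textbook facts, cf. \cite{dix}, among them the following.
\begin{itemize}
\item[(a)] Homomorphisms have closed range, and injective ones are isometric.
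\item[(b)] A positive functional on a $C^*$-subalgebra extends to a positive functional on the whole algebra.
\item[(c)] A non-degenerate representation is a direct sum of cyclic ones. A cyclic representation is determined, up to unitary equivalence, by the functional of its cyclic vector.
\item[(d)] The \emph{universal representation} of a $C^*$-algebra, that is the direct sum of the GNS representations of all its states, is faithful and non-degenerate. Every positive functional is a vector functional in it.
\end{itemize}

\section{Representations of $C^*$-dynamical systems}\label{representations section}

\subsection{The one-step decomposition}
Our terminology is that of \cite{kwa}.

\begin{defn}
A \emph{representation} of $(A,\alpha)$ is a pair $(\pi,U)$, where $\pi$ is a non-degenerate representation of $A$ on a Hilbert space $H$ and $U$ is a bounded operator on $H$ with $U\pi(a)U^*=\pi(\alpha(a))$ for $a\in A$. It is \emph{covariant on $J$} if $(1-U^*U)\pi(J)=\{0\}$. We write $C^*(\pi,U)$ for the $C^*$-algebra generated by $\pi(A)\cup\pi(A)U$.
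\end{defn}

\begin{lem}\label{relations}
Let $(\pi,U)$ be a representation. Then $UU^*=\pi(e_1)$, and $P:=1-U^*U$ is a projection that commutes with $\pi(A)$ and satisfies $UP=0$. For $a\in M(A)$ and $m\geq1$ we have
\begin{gather}
U\pi(a)=\pi(\alpha(a))U,\qquad UU^{*m}=U^{*(m-1)}\pi(e_m),\label{commutation}\\
\pi(a)=P\pi(a)+U^*\pi(\alpha(a))U.\label{one step}
\end{gather}
\end{lem}

\begin{proof}
Taking strong limits along $a\mu_\lambda$ extends the relation $U\pi(a)U^*=\pi(\alpha(a))$ to $a\in M(A)$. Thus $UU^*=\pi(e_1)$ is a projection. So $U$ is a partial isometry, $P$ is a projection and $UP=0$. Since
$$
(U\pi(a)P)(U\pi(a)P)^*=\pi(\alpha(aa^*))-\pi(\alpha(a))\pi(\alpha(a^*))=0,
$$
we get $U\pi(a)=U\pi(a)U^*U=\pi(\alpha(a))U$. Taking adjoints gives $\pi(a)U^*=U^*\pi(\alpha(a))$. Applied repeatedly to $\pi(e_1)U^{*(m-1)}$, this yields the second formula in \eqref{commutation}. Finally, $U^*U\pi(a)=U^*\pi(\alpha(a))U=\pi(a)U^*U$, which proves the remaining claims.
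\end{proof}

\begin{lem}\label{span}
Let $(\pi,U)$ be a representation. For an ideal $I$ in $A$ with $\alpha(I)\subseteq I$ put
$$
[I]:=\clsp\{U^{*m}\pi(a)U^n: a\in I,\ m,n\in\N\}.
$$
Then $C^*(\pi,U)=[A]$. This algebra contains $\pi(A)$ non-degenerately and has $U$ as a multiplier. Its ideal generated by $\pi(I)$ is $[I]$.
\end{lem}

\begin{proof}
The space $[I]$ is self-adjoint. By \eqref{commutation} and its adjoint, it is stable under left multiplication by $\pi(A)$, $U$ and $U^*$. Hence $[A]$ is a $C^*$-algebra containing $C^*(\pi,U)$, $U$ is a multiplier of $[A]$, and $[I]$ is the ideal of $[A]$ generated by $\pi(I)$. For $a\in A$ we have, in norm,
$$
\pi(a)U^n\pi(\mu_\lambda)=\pi(a\alpha^n(\mu_\lambda))U^n\longrightarrow\pi(ae_n)U^n=\pi(a)U^n.
$$
So $\pi(A)$ is non-degenerate in $[A]$, and $\pi(a)U^{n+1}=\lim_\lambda(\pi(a)U^n)(\pi(\mu_\lambda)U)$. By induction $\pi(A)U^n\subseteq C^*(\pi,U)$ for all $n$. Every element of $A$ is a product of two elements of $A$, so $[A]\subseteq C^*(\pi,U)$.
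\end{proof}

\subsection{$J$-pairs and their realization}

\begin{defn}
A \emph{$J$-pair} is a pair $(I,I')$ of ideals in $A$ that satisfies \eqref{pair equation}. Such pairs are ordered by inclusion in both entries. An ideal $I$ is \emph{$J$-invariant} if $\alpha(I)\subseteq I$ and $J\cap\alpha^{-1}(I)\subseteq I$.
\end{defn}

The first entry of a $J$-pair is $J$-invariant. In particular, the condition $\alpha(I)\subseteq I$, which \cite{kwa} lists separately in the definition of a $J$-pair, follows from \eqref{pair equation}.

For a cardinal $\kappa$, let $\kappa\sigma$ be the direct sum of $\kappa$ copies of a representation $\sigma$.

\begin{lem}\label{absorption}
Let $\sigma$ and $\tau$ be non-degenerate representations of a $C^*$-algebra. Suppose that every positive functional is a vector functional in each of them. Then $\kappa\sigma\cong\kappa\tau$ for some infinite cardinal $\kappa$.
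\end{lem}

\begin{proof}
Take $\kappa$ infinite and at least as large as the dimensions of $\sigma$ and $\tau$. By (c), $\sigma$ is a direct sum of at most $\kappa$ cyclic representations, each equivalent to a subrepresentation of $\tau$. As $\kappa\cdot\kappa=\kappa$, we get $\kappa\tau\cong\kappa\sigma\oplus\sigma'$ for some $\sigma'$. Therefore
$$
\kappa\tau\cong\kappa\sigma\oplus\kappa\sigma\oplus\sigma'\cong\kappa\sigma\oplus\kappa\tau .
$$
By symmetry, the last representation is also equivalent to $\kappa\sigma$.
\end{proof}

\begin{prop}\label{realization}
For every $J$-pair $(I,I')$ there is a representation $(\pi,U)$ of $(A,\alpha)$ with
$$
\ker\pi=I\qquad\text{and}\qquad\{a\in A:(1-U^*U)\pi(a)=0\}=I'.
$$
\end{prop}

\begin{proof}
Let $\pi$ on $H$ and $\rho$ on $K$ be the universal representations of $A/I$ and $A/I'$, regarded as representations of $A$. Let $\pi_\alpha$ be the restriction of $\pi\circ\alpha$ to its essential subspace $\pi(e_1)H$. By \eqref{pair equation},
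$$
A/I\ni a+I\longmapsto(a+I',\ \alpha(a)+I)\in A/I'\oplus A/I
$$
is a well defined injective homomorphism, and $\rho\oplus\pi_\alpha$ is a non-degenerate representation of $A/I$. By (b) and (d), every positive functional on $A/I$ has the form
$$
a+I\longmapsto\langle\rho(a)\eta,\eta\rangle+\langle\pi(\alpha(a))\xi,\xi\rangle,\qquad\eta\in K,\ \xi\in H.
$$
Replacing $\xi$ by $\pi(e_1)\xi$ shows that it is a vector functional of $\rho\oplus\pi_\alpha$. So Lemma \ref{absorption} applies to $\pi$ and $\rho\oplus\pi_\alpha$. After replacing $\pi$ and $\rho$ by $\kappa\pi$ and $\kappa\rho$, we obtain a unitary
$$
W:H\to K\oplus\pi(e_1)H,\qquad W\pi(a)W^*=\rho(a)\oplus\pi_\alpha(a).
$$
Write $W\xi=(V\xi,U\xi)$ and view $U$ as an operator on $H$. Then
$$
U\pi(a)U^*=\pi(\alpha(a)),\qquad(1-U^*U)\pi(a)=V^*\rho(a)V,\qquad VV^*=1_K.
$$
Since $\ker\pi=I$ and $\ker\rho=I'$, the proof is complete.
\end{proof}

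\section{Crossed products and their ideals}\label{ideals section}

\subsection{Crossed products}

\begin{defn}
The \emph{crossed product} $C:=C^*(A,\alpha,J)$ is the algebra $C^*(\iota,u)$ of a representation $(\iota,u)$ that is covariant on $J$ and universal in the following sense. Every representation $(\pi,U)$ covariant on $J$ induces a homomorphism
$$
\pi\rtimes U:C\to C^*(\pi,U),\qquad u^{*m}\iota(a)u^n\longmapsto U^{*m}\pi(a)U^n.
$$
\end{defn}

One obtains $(\iota,u)$ in the usual way, as the direct sum of the cyclic representations of $(A,\alpha)$ covariant on $J$, one from each equivalence class. We do not assume that $\iota$ is injective; this will follow from the theorem.

Put $p:=1-u^*u$. By Lemma \ref{span}, $u$ and $p$ are multipliers of $C$, so multiplication by $u$, $u^*$ or $p$ preserves every ideal of $C$. By Lemma \ref{relations}, the map $a\mapsto p\iota(a)$ is a homomorphism. In particular, $p\iota(A)$ is closed.

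The \emph{gauge action} of $\TT$ on $C$ is given by $\gamma_z:=\iota\rtimes zu$. It multiplies $u^{*m}\iota(a)u^n$ by $z^{n-m}$. Hence it is pointwise continuous, and the average $E(x):=\int_\TT\gamma_z(x)\,dz$ takes values in
$$
B:=\clsp\{u^{*k}\iota(a)u^k:a\in A,\ k\in\N\}.
$$
We need just three properties of this space. For every $b\in B$,
\begin{equation}\label{properties of B}
pb=bp\in p\iota(A),\qquad ubu^*\in B,\qquad\lim_{n\to\infty}\dist(u^nbu^{*n},\iota(A))=0.
\end{equation}
By linearity and continuity it is enough to check them for $b=u^{*k}\iota(a)u^k$. If $k=0$, they are clear. If $k\geq1$, then $pb=bp=0$, and $ubu^*=u^{*(k-1)}\iota(e_kae_k)u^{k-1}$ by \eqref{commutation}. Thus $u^nbu^{*n}\in\iota(A)$ for all $n\geq k$.

\subsection{Gauge-invariant ideals}
For an ideal $\II$ in $C$ let $\pair(\II):=(I,I')$, where
\begin{equation}\label{pair of an ideal}
I=\{a\in A:\iota(a)\in\II\},\qquad I'=\{a\in A:p\iota(a)\in\II\}.
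\end{equation}
This is a $J$-pair. Indeed, $J\subseteq I'$ by covariance, and $I\subseteq I'\cap\alpha^{-1}(I)$ because $\II$ is stable under multipliers. The reverse inclusion follows from \eqref{one step}.

For a $J$-pair $(I,I')$ let $\langle I,I'\rangle$ be the ideal of $C$ generated by $\iota(I)+p\iota(I')$. It is gauge-invariant, since its generators are fixed by $\gamma$. Both assignments preserve order.

\begin{prop}\label{generation}
If $\II$ is a gauge-invariant ideal in $C$ and $\pair(\II)=(I,I')$, then $\II=\langle I,I'\rangle$.
\end{prop}

\begin{proof}
Put $\II_0:=\langle I,I'\rangle\subseteq\II$. Let $b\in\II\cap B$ and $b_n:=u^nbu^{*n}$. By \eqref{properties of B} we have $b_n\in\II\cap B$ and
$$
b_n-u^*b_{n+1}u=pb_n\in\II\cap p\iota(A)=p\iota(I')\subseteq\II_0 .
$$
Hence $\|b+\II_0\|\leq\|b_n+\II_0\|$ for all $n$. The algebra $A/I$ embeds into both $C/\II_0$ and $C/\II$. So for every $a\in A$ we have
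$$
\|\iota(a)+\II_0\|=\|a+I\|=\|\iota(a)+\II\|\leq\|\iota(a)-b_n\|.
$$
The triangle inequality and \eqref{properties of B} now give
\begin{equation}\label{estimate}
\|b+\II_0\|\leq\|b_n+\II_0\|\leq2\dist(b_n,\iota(A))\longrightarrow0.
\end{equation}
Thus $\II\cap B\subseteq\II_0$.

Now let $x\in\II$. By gauge-invariance, $E(x^*x)\in\II\cap B\subseteq\II_0$. For each state $\omega$ of $C/\II_0$, the continuous non-negative function $z\mapsto\omega(\gamma_z(x^*x)+\II_0)$ therefore has integral zero, and so it vanishes at $z=1$. Hence $x^*x\in\II_0$, that is $x\in\II_0$.
\end{proof}

If $\alpha(I)\subseteq I$, let $\alpha_I$ be the induced endomorphism of $A/I$. It is extendible, because $\alpha_I(q_I(\mu_\lambda))=q_I(\alpha(\mu_\lambda))$ converges strictly. If $(I,I')$ is a $J$-pair, then $q_I(I')\cap\ker\alpha_I=\{0\}$ by \eqref{pair equation}. So $q_I(I')\subseteq(\ker\alpha_I)^\bot$, and the crossed products below are defined.

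\begin{thm}[{\cite[Theorem 4.15]{kwa}}]\label{main theorem}
Let $\alpha$ be an extendible endomorphism of a $C^*$-algebra $A$ and let $J$ be an ideal in $(\ker\alpha)^\bot$.
\begin{itemize}
\item[i)] The maps $\II\mapsto\pair(\II)$ and $(I,I')\mapsto\langle I,I'\rangle$ are mutually inverse order isomorphisms between the lattice of gauge-invariant ideals in $C^*(A,\alpha,J)$ and the lattice of $J$-pairs.
\item[ii)] If $\II$ corresponds to $(I,I')$, then
$$
C^*(A,\alpha,J)/\II\cong C^*(A/I,\alpha_I,q_I(I')).
$$
\item[iii)] The ideals $\II$ generated by $\II\cap\iota(A)$ correspond exactly to the pairs $(I,I+J)$ with $I$ a $J$-invariant ideal. They are thus in an order preserving bijection with the $J$-invariant ideals, given by
$$
I=\iota^{-1}(\II),\qquad\II=\clsp\{u^{*m}\iota(a)u^n:a\in I,\ m,n\in\N\},
$$
and they satisfy $C^*(A,\alpha,J)/\II\cong C^*(A/I,\alpha_I,q_I(J))$.
\end{itemize}
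\end{thm}

\begin{proof}
i). Let $(I,I')$ be a $J$-pair and take $(\pi,U)$ from Proposition \ref{realization}. It is covariant on $J$, since $J\subseteq I'$. The ideal $\KK:=\ker(\pi\rtimes U)$ has $\pair(\KK)=(I,I')$, so it contains $\langle I,I'\rangle$. Hence
$$
(I,I')\subseteq\pair(\langle I,I'\rangle)\subseteq\pair(\KK)=(I,I').
$$
Together with Proposition \ref{generation}, this shows that our two order preserving maps are mutually inverse. Gauge-invariant ideals are closed under sums and intersections, so both ordered sets are lattices.

ii). Let $(\iota',u')$ be the universal representation of $C':=C^*(A/I,\alpha_I,q_I(I'))$. Then $(\iota'\circ q_I,u')$ is a representation of $(A,\alpha)$ covariant on $J$. The induced map $C\to C'$ kills $\iota(I)+p\iota(I')$, so it factors through $C/\II$.

Conversely, let $\sigma$ be a non-degenerate representation of $C$ with kernel $\II$. By Lemma \ref{span}, $(\sigma\circ\iota,\sigma(u))$ is a representation of $(A,\alpha)$. It descends to a representation of $(A/I,\alpha_I)$ covariant on $q_I(I')$, and so induces a map $C'\to\sigma(C)\cong C/\II$. The two maps are mutually inverse on the spanning elements.

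iii). Let $I$ be $J$-invariant. If $a\in I$, $c\in J$ and $\alpha(a+c)\in I$, then $c\in J\cap\alpha^{-1}(I)\subseteq I$. Hence $(I,I+J)$ is a $J$-pair. As $p\iota(J)=\{0\}$, the ideal $\langle I,I+J\rangle$ is generated by $\iota(I)$. By i), its intersection with $\iota(A)$ is $\iota(I)$.

Conversely, let $\II$ be generated by $\II\cap\iota(A)$. The ideal $I:=\iota^{-1}(\II)$ is the first entry of a $J$-pair, so it is $J$-invariant, and $\II=\langle I,I+J\rangle$. The formula for $\II$ is Lemma \ref{span}. The quotient is given by ii), since $q_I(I+J)=q_I(J)$.
\end{proof}

\begin{rem}
The zero ideal corresponds to $(\{0\},J)$. Therefore $\iota$ is injective and $\{a\in A:p\iota(a)=0\}=J$. If $(\pi,U)$ has the same two properties and $\ker(\pi\rtimes U)$ is gauge-invariant, then $\pi\rtimes U$ is faithful. So the gauge-invariant uniqueness theorem is here a consequence. Also, for any ideal $\II$ with $\pair(\II)=(I,I')$, the ideal $\langle I,I'\rangle$ is the largest gauge-invariant ideal contained in $\II$.
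\end{rem}

\subsection{Simplicity}
Following \cite{kwa}, call $\alpha$ \emph{minimal} if $\{0\}$ and $A$ are the only $(\ker\alpha)^\bot$-invariant ideals. Call it \emph{pointwise quasinilpotent} if $\alpha^n(a)\to0$ for all $a\in A$, and \emph{inner} if $\alpha=v(\cdot)v^*$ for an isometry $v\in M(A)$. The next statement is obtained in \cite{kwa} from topological freeness of the reversible extension.

\begin{prop}[{\cite[Corollary 4.28]{kwa}}]\label{quasinilpotent}
If $\alpha$ is pointwise quasinilpotent, then every ideal in $C$ is gauge-invariant.
\end{prop}

\begin{proof}
For $n\geq m$ we have $\|u^nu^{*m}\iota(a)\|\leq\|\alpha^{n-m}(e_ma)\|$. So $u^nx\to0$ for every $x\in C$. With $r_n:=1-u^{*n}u^n=\sum_{k<n}u^{*k}pu^k$ we get
$$
x=\lim_n r_nxr_n=\lim_n\sum_{k,l<n}u^{*k}(pu^kxu^{*l}p)u^l.
$$
Suppose that $x\in\II$, where $\pair(\II)=(I,I')$. Since $pCp=p\iota(A)$, each bracket lies in $\II\cap p\iota(A)=p\iota(I')$. Hence $\II=\langle I,I'\rangle$.
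\end{proof}

\begin{thm}[{cf. \cite[Theorem 4.18]{kwa}}]
Let $A\neq\{0\}$. If $C$ is simple, then $J=(\ker\alpha)^\bot$, $\alpha$ is minimal, and either $\alpha$ is pointwise quasinilpotent or it is injective with no inner power $\alpha^n$, $n>0$. Conversely, $C$ is simple if $J=(\ker\alpha)^\bot$ and $\alpha$ is minimal and pointwise quasinilpotent.
\end{thm}

\begin{proof}
The $J$-pairs with first entry $\{0\}$ are those with $J\subseteq I'\subseteq(\ker\alpha)^\bot$. By Theorem \ref{main theorem}, $C$ therefore has no nontrivial gauge-invariant ideal exactly when $J=(\ker\alpha)^\bot$ and $\alpha$ is minimal. The last assertion now follows from Proposition \ref{quasinilpotent}.

Let $C$ be simple. The ideal $R:=\{a\in A:\alpha^n(a)\to0\}$ contains $\ker\alpha$ and satisfies $\alpha^{-1}(R)=R$. By minimality, either $R=A$ or $\alpha$ is injective. In the second case $J=A$, so $u$ is an isometry. Regard $M(A)$ as a subalgebra of $M(C)$, and let $N$ be its commutant in $M(C)$. Since $uu^*\in M(A)$, it follows from \eqref{commutation} that $\theta(x):=u^*xu$ is a unital endomorphism of $N$ with $u\theta(x)=xu$.

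Suppose that $\alpha^n=v(\cdot)v^*$ for some $n>0$ and an isometry $v\in M(A)$. Then $u^nu^{*n}=vv^*$, and $w:=v^*u^n$ is a unitary in $N$ with $u^n=vw$. Hence $\theta^n(x)=w^*xw$ on $N$. So $\theta^n$ fixes $w$, and thus every $\theta^k(w)$; this says that $w$ commutes with every $\theta^k(w)$. The unitary $y:=w\theta(w)\cdots\theta^{n-1}(w)\in N$ is therefore fixed by $\theta$. It commutes with $u$, so it is central in $M(C)$. It is not a scalar, because $\gamma_z(y)=z^{n^2}y$. This contradicts simplicity.
\end{proof}

Two further sufficient conditions, for injective $\alpha$, are quoted in \cite[Theorem 4.18]{kwa} from other papers. We do not reprove them.

\section{Appendix: comparison with the Cuntz--Pimsner approach}

The algebra $C^*(A,\alpha,J)$ is the relative Cuntz--Pimsner algebra of the correspondence $e_1A$, and $J$-pairs are Katsura's $T$-pairs with $J\subseteq I'$; see the appendix of \cite{kwa}. We indicate what the known arguments involve once they are specialized to this correspondence.

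To realize a pair, one first passes to the quotient system and forms its Fock representation. One then exhibits an ideal of matrices with entries in $q_I(I')$ and divides by it. Finally one checks, by a limit argument along the orbits of $\alpha_I$, that $A/I$ survives in the quotient. See \cite[Proposition 4.9]{ka1}, \cite{kak}, and for unital $A$ \cite[Subsection 1.2]{kl}. In Proposition \ref{realization} the kernels are correct from the outset, since $\pi$ and $\rho$ are chosen to have them. Only $U$ has to be found, and Lemma \ref{absorption} supplies it.

For uniqueness, one shows that the cores $\sum_{k\leq n}u^{*k}\iota(A)u^k$ are $C^*$-algebras whose direct limit is the fixed point algebra. One then proves by induction on $n$ that a suitable homomorphism is faithful on each of them, and applies this to every quotient system \cite{ka1}, \cite{kak}, \cite{frei}. Estimate \eqref{estimate} replaces these steps. It applies directly to an arbitrary element of $\II\cap B$, and does not even use that $B$ is an algebra.

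The papers \cite{ka1}, \cite{ka2}, \cite{kak} and \cite{frei} treat arbitrary correspondences. The simplification claimed here concerns the theorem of \cite{kwa}, not that more general setting.

\end{document}
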